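\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CS}{\mathcal S}
\newcommand{\CK}{\mathcal K}
\newcommand{\CT}{\mathcal T}
\newcommand{\Mbar}{\overline M}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Sym}{Sym}

\title[Pointed Brill--Noether Varieties]{Irreducibility of Brill--Noether Varieties with Many Marked Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

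\begin{abstract}
We study linear series of dimension $r$ with prescribed ramification at any number of general points of a general curve. Suppose that the ramification indices are at most $w$. When the genus is at least $5w(r+1)^2$, we prove that these series form an irreducible variety if their expected dimension is positive, and a single monodromy orbit if it is zero. Irreducibility holds in every genus once the expected dimension reaches the same bound. The bound is independent of the number of points and of the degree, and its linear growth in $w$ is necessary.
\end{abstract}
\maketitle

\section{Introduction}

Brill--Noether theory describes the maps from a general curve to projective space. The variety $G^r_d(C)$ of linear series on such a curve has the expected dimension \cite{GH80}, and it is irreducible when this dimension is positive \cite{FL81, Gie82}. Eisenbud and Harris \cite{EH86} extended the dimension statement to series with prescribed ramification at any number of general points. Irreducibility is well understood for at most two points \cite{Oss19, COP19}. In this paper we prove it for arbitrarily many points, provided that the genus or the dimension is large compared with the ramification at a single point. The ground field is $\BC$.

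Let $(C,p_1,\dots,p_n)$ be a smooth pointed curve of genus $g$. For each $i$, fix integers $0\leqslant \alpha^i_0\leqslant\dots\leqslant\alpha^i_r$. We write $G^r_d(C,p,\alpha)$ for the scheme of linear series of dimension $r$ and degree $d$ whose vanishing sequence at $p_i$ is at least $(\alpha^i_j+j)_j$. Its expected dimension is
\[
\rho=g-(r+1)(g-d+r)-\sum_{i,j}\alpha^i_j .
\]
Throughout, we fix integers $r,w\geqslant 1$ and set
\[
N=5w(r+1)^2 .
\]

\begin{theorem}\label{main}
Let $(C,p_1,\dots,p_n)$ be a general pointed curve of genus $g$, and suppose that $\alpha^i_r-\alpha^i_0\leqslant w$ for all $i$. If $\rho\geqslant1$ and $\max\{g,\rho\}\geqslant N$, then $G^r_d(C,p,\alpha)$ is reduced and irreducible of dimension $\rho$.
\end{theorem}

\begin{theorem}\label{monodromy}
Keep the assumptions on $(C,p)$ and $\alpha$. If $\rho=0$ and $g\geqslant N$, then $G^r_d(C,p,\alpha)$ is a nonempty reduced finite scheme, and the monodromy over $\mathcal M_{g,n}$ permutes its points transitively.
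\end{theorem}

Thus for given $r$ and $w$, only finitely many pairs $(g,\rho)$ are left out, whatever the number of marked points. We do not treat these pairs, and we do not claim that $N$ is optimal. However, Theorem \ref{main} is false for any bound growing less than linearly in $w$ (Remark \ref{example}).

We deduce both theorems from results on $\BP^1$, where the Brill--Noether variety is an intersection of Schubert varieties for osculating flags. The principal one is the following; see Section \ref{osculating} for the notation.

\begin{theorem}\label{genuszero}
Let $\lambda^1,\dots,\lambda^n$ be partitions with at most $r$ nonzero parts, each at most $w$. For general $p_i\in\BP^1$, let $Y=\bigcap_i\Omega_{\lambda^i}(p_i)\subset G^r_d(\BP^1)$, and let $\rho$ be its expected dimension. Then $Y$ is nonempty and irreducible in each of the following cases:
\begin{enumerate}[(i)]
\item $\rho\geqslant N-1$;
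\item $\rho\geqslant1$, and at least $N$ of the $\lambda^i$ are equal to the partition $(1^r)$ of an ordinary cusp.
\end{enumerate}
\end{theorem}

\subsection{Moving the flexes}
A general series in $Y$ has $\rho$ further ramification points, which we call its \emph{flexes}. They can be moved freely on $\BP^1$. When $\rho$ is large compared with $n$, irreducibility is essentially linear algebra. To treat all $n$, we break $\BP^1$ into a chain with one marked point on each component, and carry all the flexes along the chain together. We first show that the flexes can be made to collide in a point whose ramification indices are nearly equal (Proposition \ref{balancing}). The linear algebra then applies to two adjacent marked points at a time, and repeated passes along the chain bring any limit series to a standard one.

Projective duality exchanges flexes and cusps, so many cusps can play the role of many flexes. A curve of genus $g$ supplies $g$ cusps when it degenerates to a cuspidal rational curve.

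\subsection{Previous works}
For two marked points, Osserman \cite{Oss19} proved a connectedness theorem, and Chan, Osserman and Pflueger \cite{COP19} described the smooth locus. Without marked points, transitivity for $\rho=0$ is due to Eisenbud and Harris \cite{EH87}, who also proceed by moving points on a degenerate curve. For $r=1$, Liu and Osserman \cite{LO08} proved irreducibility theorems for the corresponding Hurwitz spaces, where the curve and the points vary. To our knowledge, no irreducibility theorem in arbitrary rank with a bound independent of $n$ was previously available.

In genus zero we rely on the transversality theorem of Mukhin, Tarasov and Varchenko \cite{MTV09} and on Speyer's extension of it to stable curves \cite{Spe14}. One-dimensional intersections were studied in \cite{Lev17, GL17}; they can be disconnected.

\smallskip
\noindent\textbf{Leitfaden.}
Section \ref{prelim} gathers the facts we need about linear series on rational curves. Section \ref{few} treats the base case of few marked points. We prove the two parts of Theorem \ref{genuszero} in Sections \ref{flexes} and \ref{cusps}. In Section \ref{highergenus} we pass to higher genus and prove Theorems \ref{main} and \ref{monodromy}.

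\section{Preliminaries}\label{prelim}

Set $k=r+1$ and $D=d-r$. A partition is a vector of integers $\lambda_1\geqslant\dots\geqslant\lambda_k\geqslant0$, of size $|\lambda|=\sum\lambda_j$. We write
\[
\square=(1,0,\dots,0),\qquad \gamma=(1,\dots,1,0),\qquad R=(D,\dots,D).
\]
For $\lambda\subset R$, the complementary partition is given by $\lambda^c_j=D-\lambda_{k+1-j}$.

\subsection{Osculating Schubert varieties}\label{osculating}
We view $G^r_d(\BP^1)$ as the Grassmannian of $k$-dimensional spaces $V$ of polynomials of degree at most $d$. If $a_1>\dots>a_k$ are the vanishing orders of $V$ at $p$, the \emph{type} of $V$ at $p$ is the partition $(a_j-k+j)_j$. Its size is the order of the Wronskian of $V$ at $p$, and these sizes add up to $kD$. The Schubert variety $\Omega_\lambda(p)$ consists of the series whose type at $p$ contains $\lambda$. For distinct points $p_i$, put
\[
Y=\bigcap_i\Omega_{\lambda^i}(p_i),\qquad \rho=kD-\sum_i|\lambda^i|.
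\]

\begin{theorem}[\cite{EH83}]\label{EH}
For any distinct points $p_i$, the scheme $Y$ is empty or of pure dimension $\rho$.
\end{theorem}

Hence $Y$ is Cohen--Macaulay, its class is the product of the Schubert classes, and the series of type exactly $\lambda^i$ at each $p_i$ are dense in $Y$. Subtracting $\sum|\lambda^i|p_i$ from the divisor of the Wronskian defines a morphism
\[
\Wr\colon Y\to\Sym^\rho\BP^1=\BP^\rho .
\]
It is linear in the Pl\"ucker coordinates, so it is finite, and therefore flat.

\begin{theorem}[\cite{MTV09}]\label{MTV}
If $\rho=0$ and the $p_i$ are distinct real points, then $Y$ is reduced.
\end{theorem}

Real configurations are Zariski dense, so the same holds for general points. We also use the following form of Pieri's rule. On $\Omega_\lambda(p)$, the Taylor coefficient of order $|\lambda|$ of the Wronskian at $p$ is a nonzero multiple of the extremal Pl\"ucker coordinate. Therefore, as schemes,
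\begin{equation}\label{pieri}
\Omega_\lambda(p)\cap\{\text{this coefficient vanishes}\}=\bigcup_{\lambda\subset\lambda',\ |\lambda'|=|\lambda|+1}\Omega_{\lambda'}(p),
\end{equation}
where the union is reduced.

\begin{lemma}\label{etale}
Suppose that the points $p_i$ and $u_j$ are distinct, and either all real or general. Then $\Wr$ is \'etale over each of the divisors
\[
u_1+\dots+u_\rho,\qquad 2u_1+u_3+\dots+u_\rho,\qquad p_i+u_2+\dots+u_\rho .
\]
\end{lemma}

\begin{proof}
By \eqref{pieri}, each fibre is a disjoint union of zero-dimensional intersections of Schubert varieties. These are reduced by Theorem \ref{MTV}.
\end{proof}

Let $\widetilde Y=Y\times_{\BP^\rho}(\BP^1)^\rho$ be the space of series with an ordering of their flexes.

\begin{lemma}\label{ordering}
Suppose that the $p_i$ are real or general. If $Y$ is irreducible, then so is $\widetilde Y$.
\end{lemma}

\begin{proof}
Every component of $\widetilde Y$ surjects onto $(\BP^1)^\rho$, and the symmetric group permutes the components transitively. By Lemma \ref{etale}, $\widetilde Y$ is smooth above a general point of a diagonal $u_i=u_j$. The transposition $(ij)$ fixes all points above this diagonal, so it preserves every component. Hence there is only one.
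\end{proof}

\subsection{Duality}\label{duality}
For a partition with $\lambda_k=0$, define $\lambda^*_j=\lambda_1-\lambda_{k+1-j}$. Then $\lambda^*_1=\lambda_1$ and $\square^*=\gamma$. If a nondegenerate map $\BP^1\to\BP^r$ has type $\lambda$ at $p$, then its curve of osculating hyperplanes has type $\lambda^*$ at $p$, and dualizing twice recovers the map \cite{Pie77}.

Suppose that $\rho=0$ and that all $\lambda^i_k=0$. As the points vary, the schemes $Y$ form a finite cover of the configuration space, on which all types are exact. Over a dense open set, duality identifies this cover with the one for the partitions $(\lambda^i)^*$, taken in the degree which makes $\rho=0$.

\subsection{Stable curves}
We will degenerate $\BP^1$ by means of the following result.

\begin{theorem}[\cite{Spe14}]\label{speyer}
Let $m\geqslant3$, and let $\lambda^1,\dots,\lambda^m\subset R$ have total size $kD$. The schemes $Y$ extend to a finite flat cover $\CS(\lambda^\bullet)\to\Mbar_{0,m}$ with the following properties.
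\begin{enumerate}[(i)]
\item As a topological space, the preimage of a closed boundary stratum $\prod_v\Mbar_{0,m_v}$ is the disjoint union of the product schemes $\prod_v\CS(\lambda^\bullet_v)$. The union is over all assignments of complementary partitions to the two branches at each node such that the partitions $\lambda_v^\bullet$ on each component $v$ have total size $kD$.
\item The cover is \'etale over $\Mbar_{0,m}(\BR)$.
\end{enumerate}
\end{theorem}

For distinct $z_1,\dots,z_m\in\BC^*$, we write
\[
Y(\mu;\lambda^1,\dots,\lambda^m;\nu)=\Omega_\mu(0)\cap\Omega_{\nu^c}(\infty)\cap\bigcap_i\Omega_{\lambda^i}(z_i).
\]
Its expected dimension is $|\nu|-|\mu|-\sum|\lambda^i|$. If $m=0$ and $\mu\subset\nu$, it is a Richardson variety, which is irreducible \cite{Ric92}. If $|\nu|=|\mu|+|\lambda|$, then $Y(\mu;\lambda;\nu)$ is nonempty exactly when the Littlewood--Richardson coefficient $c^\nu_{\mu\lambda}$ is positive.

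Let $\Pi(\lambda)\subset\BR^k$ be the convex hull of the permutations of $\lambda$. Let $v^\downarrow$ denote the decreasing rearrangement of $v\in\BR^k$.

\begin{theorem}\label{LR}
\mbox{}
\begin{enumerate}[(i)]
\item If $c^\nu_{\mu\lambda}>0$, then $\nu-\mu\in\Pi(\lambda)$.
\item If $a\in\BZ_{\geqslant 0}^k$ and $u$ is a permutation of $\lambda$, then $c^{(a+u)^\downarrow}_{a^\downarrow,\lambda}>0$.
\end{enumerate}
\end{theorem}

Part (i) holds because $\nu-\mu$ is a weight of the representation of highest weight $\lambda$. Part (ii) is the PRV theorem for $\mathrm{GL}_k$ \cite{Kum88, Mat89}.

\subsection{Stein factorization}

\begin{lemma}\label{stein}
Let $f\colon W\to T$ be a morphism from a normal scheme of finite type to a smooth irreducible variety, dominant on every component. Let $B$ be the normalization of $T$ in $W$.
\begin{enumerate}[(i)]
\item If $f$ is smooth at $a$, then $B\to T$ is \'etale at the image of $a$.
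\item Suppose that $f$ is proper, and that some fibre is connected and contains a point where $f$ is smooth. Then the general fibre is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
A local analytic section of $f$ through $a$ gives a local section of the finite map $B\to T$. Since $B$ is normal, it is locally irreducible, and (i) follows. In (ii), $B\to T$ has a fibre consisting of one point, at which it is \'etale. Thus $B=T$, and the general fibre of $f$ is normal and connected.
\end{proof}

\section{Few marked points}\label{few}

The next proposition is the base case of our argument. It is important that its hypothesis involves only the difference $\nu-\mu$.

\begin{prop}\label{basecase}
Let $m\geqslant1$. Suppose that $\lambda^i_1\leqslant w$ for all $i$, and that $\mu,\nu\subset R$ satisfy $\nu_j-\mu_j\geqslant m(w+k)-1$ for all $j$. Then $Y=Y(\mu;\lambda^1,\dots,\lambda^m;\nu)$ is nonempty and irreducible.
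\end{prop}

\begin{proof}
Put $e=w+k$, $a_j=\mu_j+k-j$ and $b_j=\nu_j+k-j$. Having type exactly $\lambda^i$ at $z_i$ is a condition on jets modulo $(x-z_i)^e$: they must span a point of the Schubert cell of $\lambda^i$ in $\Gr(k,e)$. Let $W(a,b)$ be the span of $x^a,\dots,x^b$. If $b-a\geqslant me-1$, then
\begin{equation}\label{jets}
W(a,b)\to\bigoplus_i\BC[x]/(x-z_i)^e
\end{equation}
is surjective.

Consider the tuples $(f_j)\in\prod_jW(a_j,b_j)$ whose jets at each $z_i$ span a point of the cell of $\lambda^i$. By \eqref{jets}, they form an affine bundle over a product of frame bundles of Schubert cells. Their spans therefore form a nonempty irreducible subset $Y'\subset Y$. We show that $Y'$ is dense.

Let $V\in Y$ have exactly the prescribed types at all $m+2$ points. The Bruhat decomposition, applied to the filtrations of $V$ by order at $0$ and by degree, gives a permutation $\pi$ and a basis with $\operatorname{ord}_0f_j=a_j$ and $\deg f_j=b_{\pi(j)}$. If $\pi$ is the identity, then $V\in Y'$. Since $Y$ is equidimensional, it suffices to show that the series with a given $\pi\neq\mathrm{id}$ form a set of dimension less than $\dim Y$.

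Let $J=\{j\mid\pi(j)>j\}$ and $s=|J|$. Let $U$ be the span of the $f_j$ with $j\in J$. We may fix the type $\eta^i$ of $U$ at each $z_i$, as there are finitely many possibilities. By Theorem \ref{EH} for series of rank $s$, the possible $U$ move in dimension at most
\[
\sum_{j\in J}(b_{\pi(j)}-a_j)-\sum_i|\eta^i| .
\]
In $\Gr(s,e)\times(\BC^e)^{k-s}$, the pairs spanning a point of the cell of $\lambda^i$ have codimension $|\lambda^i|$. The Borel group preserves this locus and is transitive on the cell of $\eta^i$, which has codimension $|\eta^i|$. So for fixed $U$, the jets of the remaining $f_j$ at $z_i$ lie in a set of codimension at least $|\lambda^i|-|\eta^i|$. For $j\notin J$ we have $b_{\pi(j)}\geqslant b_j$, so \eqref{jets} is surjective on $W(a_j,b_{\pi(j)})$. Hence the data $(U,(f_j)_{j\notin J})$ move in dimension at most
\[
\sum_{j=1}^k(b_{\pi(j)}-a_j)+(k-s)-\sum_i|\lambda^i|=\dim Y+k-s .
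\]

On the other hand, let $j$ be the largest index moved by $\pi$, and let $j'=\pi^{-1}(j)$. Then $j\notin J$, $j'\in J$, $a_{j'}>a_j$ and $b_{\pi(j')}<b_{\pi(j)}$. Without changing $U$ or $V$, we may add a multiple of $f_{j'}$ to $f_j$ and rescale the $k-s$ vectors indexed outside $J$. Thus these series $V$ move in dimension at most $\dim Y-1$.
\end{proof}

\section{Many flexes}\label{flexes}

In this section we prove Theorem \ref{genuszero}(i). Set
\[
A=w(k-1),\qquad L=2(w+k)-1 .
\]
The assumption $\rho\geqslant N-1$ implies $D\geqslant w$ and
\begin{equation}\label{room}
\rho/k\geqslant \tfrac52A+L+1 .
\end{equation}

\subsection{The set-up}
After adding points with empty partitions, we may assume $n\geqslant2$. We mark two more points $0$ and $\infty$ with empty partitions, and $\rho$ points $u_1,\dots,u_\rho$ with the partition $\square$. Theorem \ref{speyer} gives
\[
\CS\longrightarrow\Mbar_{0,n+2+\rho}\overset{\varphi}{\longrightarrow}\Mbar_{0,n+2},
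\]
where $\varphi$ forgets the $u_j$. Let $\CS'$ be the normalization of $\CS$.

Let $b\in\Mbar_{0,n+2}$ be the chain $P_1\cup\dots\cup P_n$ of copies of $\BP^1$ in which $\infty\in P_i$ is glued to $0\in P_{i+1}$. The marked points are $0\in P_1$, $\infty\in P_n$, and $p_i=1\in P_i$. For a point of $\CS$ over a chain, the \emph{label} of a node is the partition on its right-hand branch. The two ends have labels $\emptyset$ and $R$. A component between labels $\mu$ and $\nu$ thus carries a point of a space $Y(\mu;\dots;\nu)$.

Our goal is to show that the fibre $\CS'_b$ is connected. Call a point of $\CS_b$ \emph{good} if $\CS\to\Mbar_{0,n+2+\rho}$ is \'etale there. All points over real curves are good. A good point has a unique preimage in $\CS'$. We call two good points \emph{equivalent} if their preimages lie in the same connected component of $\CS'_b$.

\begin{lemma}\label{equivalent}
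Let $Z\subset\CS$ be an irreducible closed subset. Suppose that either $Z\subset\CS_b$, or $Z$ maps onto a smooth curve through $b$ with irreducible general fibre. Then all good points of $Z$ are equivalent.
\end{lemma}

\begin{proof}
We may assume that $Z$ has a good point. Then its strict transform $Z'\subset\CS'$ is irreducible and birational to $Z$. The fibre $Z'_b$ is connected; in the second case this is Zariski's connectedness theorem.
\end{proof}

\begin{definition}
A \emph{path} is a sequence of partitions $x_0,\dots,x_n\subset R$ with $|x_i|=|x_{i-1}|+|\lambda^i|$, together with a point of $Y(x_{i-1};\lambda^i;x_i)$ for each $i$. It is a \emph{lower path} if $x_0=\emptyset$, and an \emph{upper path} if $x_n=R$.
\end{definition}

For each $i$, fix a real curve $X^{(i)}\in\varphi^{-1}(b)$ obtained by placing all the $u_j$ at distinct unmarked smooth points of $P_i$. Given an upper path $x$ and a lower path $y$, let $S_i(x,y)$ be the set of points over $X^{(i)}$ which agree with $y$ on $P_1,\dots,P_{i-1}$ and with $x$ on $P_{i+1},\dots,P_n$. The set $S_1(x,y)$ depends only on $x$, and $S_n(x,y)$ depends only on $y$. We denote them by $S(x)$ and $S(y)$.

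\subsection{Balancing the flexes}

\begin{prop}\label{balancing}
Every connected component $\CK$ of $\CS'_b$ meets $S(x)$ for some upper path $x$ such that consecutive parts of $x_0$ differ by at most $w$.
\end{prop}

\begin{proof}
Fix a real rational curve carrying $u_1,\dots,u_\rho$, and attach it as a tail at a point $q$ of the chain. This gives a stable curve $X_q\in\varphi^{-1}(b)$. Let $q_0=0$ and $q_n=\infty$, and let $q_1,\dots,q_{n-1}$ be the nodes. When $q=q_i$, the tail is attached to a new component, which we call the bridge. We let $q$ run from $q_0$ to $q_n$ along the negative real axes.

The map $\CS'\to\Mbar_{0,n+2+\rho}$ is finite and open, and $\varphi^{-1}(b)$ is connected. So $\CK$ has points over every $X_q$. Each such point has a partition $\kappa$ at the attaching node, on the side of the chain. Choose one for which the Euclidean norm $\|\kappa\|$ is least. By lifting the real path, we obtain a point of $\CK$ over each $X_q$, always with the same $\kappa$.

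Let $\mu^i\subset\nu^i$ be the labels at the two ends of the bridge when $q=q_i$, and set $c_i=\nu^i-\mu^i$. We claim that $c_i$ is a permutation of $\kappa$. Keep these labels and the series on all the $P_j$ fixed, and allow the node between the bridge and the tail to be smoothed. The resulting subset
\[
Z\cong\CS(\mu^i,\square,\dots,\square,(\nu^i)^c)
\]
of $\CS_b$ is irreducible, by Lemma \ref{ordering} applied to a Richardson variety. By Theorem \ref{LR}(ii), it contains a point over $X_{q_i}$ with partition $c_i^\downarrow$ at the attaching node. This point lies in $\CK$ by Lemma \ref{equivalent}, so $\|c_i\|\geqslant\|\kappa\|$. As $c_i\in\Pi(\kappa)$ by Theorem \ref{LR}(i), the claim follows.

While $q$ crosses $P_i$, the two outer labels remain $\mu^{i-1}$ and $\nu^i$. Thus $P_i$ carries a point of $Y(\nu^{i-1};\lambda^i;\nu^i)$ before the crossing and a point of $Y(\mu^{i-1};\lambda^i;\mu^i)$ after it. By Theorem \ref{LR}(i), the entries of $c_i-c_{i-1}$ have absolute value at most $w$.

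Suppose that $\kappa_j-\kappa_{j+1}>w$ for some $j<k$. Then the set of positions of the $j$ largest entries of $c_i$ is independent of $i$. This is impossible, because $c_0=\nu^0$ is decreasing and $c_n=R-\mu^n$ is increasing.

Our point over $X_{q_0}$ therefore determines an upper path $x$ with $x_0=\kappa$ of the required form. Finally, join $X_{q_0}$ to $X^{(1)}$ through real curves in which $P_2,\dots,P_n$ are unchanged. Lifting this path shows that $\CK$ meets $S(x)$.
\end{proof}

\subsection{Passing along the chain}

\begin{prop}\label{passing}
Let $x$ be an upper path and $y$ a lower path. Suppose that all entries of $x_i-y_i$ are at least $L$ for every $i$. Then $S(x)$ and $S(y)$ are nonempty, and all points of $S(x)\cup S(y)$ are equivalent.
\end{prop}

\begin{proof}
The entries of a path are nondecreasing in $i$. So Proposition \ref{basecase} applies to $Y(y_{i-1};\lambda^i;x_i)$, and each $S_i(x,y)$ is nonempty.

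Fix $i<n$. Consider the closed stratum in which $P_i$ and $P_{i+1}$ are merged into one component carrying all the $u_j$. It maps under $\varphi$ onto a copy of $\Mbar_{0,4}$ through $b$. Over this stratum, let $Z$ be the set of points agreeing with $y$ to the left of the merged component and with $x$ to the right. The general fibre of $Z\to\Mbar_{0,4}$ is birational to
\[
\widetilde Y(y_{i-1};\lambda^i,\lambda^{i+1};x_{i+1}).
\]
This is irreducible by Proposition \ref{basecase} and Lemma \ref{ordering}. Every component of $Z$ dominates the stratum by Theorem \ref{speyer}, so $Z$ is irreducible too. It contains $S_i(x,y)$ and $S_{i+1}(x,y)$, and we conclude by Lemma \ref{equivalent}.
\end{proof}

To construct paths, we round real vectors to vertices of permutohedra. The greedy rule used below is the error diffusion algorithm (cf.\ \cite{AKM05}).

\begin{lemma}\label{rounding}
Given $v_i\in\Pi(\lambda^i)$ for $1\leqslant i\leqslant n$, there are permutations $t_i$ of $\lambda^i$ such that
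\[
\Big\|\sum_{l\leqslant i}(v_l-t_l)\Big\|_\infty\leqslant A\qquad\text{for all } i.
\]
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,k\}$, write $e(I)=\sum_{j\in I}e_j$. We arrange inductively that the accumulated error $e$ satisfies
\[
e(I)\leqslant w|I|(k-|I|)\qquad\text{for all } I.
\]
The entries of $e$ sum to zero, so the cases $|I|=1$ and $|I|=k-1$ give the lemma.

At step $i$, order the coordinates so that $e$ is decreasing, and take $t_i=\lambda^i$ in this order. Given $I$, put $s=|I|$, $T=\{1,\dots,s\}$ and $a=|I\setminus T|$. Then
\[
2e(I)\leqslant e(I)+e(T)=e(I\cup T)+e(I\cap T)\leqslant 2w\big(s(k-s)-a^2\big).
\]
Moreover $v_i(I)-t_i(I)\leqslant t_i(T)-t_i(I)\leqslant wa$. Since $a\leqslant a^2$, the new error $e+v_i-t_i$ satisfies the same bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genuszero}(i)]
For $v\in\BR^k$, let $v^\circ$ be obtained by subtracting the mean from each entry. Let $\beta_i$ be the barycentre of $\Pi(\lambda^i)$. Apply Lemma \ref{rounding} once and for all with $v_i=\beta_i$, and put $y^0_i=(t_1+\dots+t_i)^\downarrow$. The entries of $R-y^0_n$ are at least $\rho/k-A\geqslant L$. By Theorem \ref{LR}(ii), we can choose points making $y^0$ a lower path, and we fix such a choice. The set $S(y^0)$ is nonempty by Proposition \ref{basecase}. In particular, $\CS$ and $Y$ are nonempty.

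We show that every connected component $\CK$ of $\CS'_b$ contains $S(y^0)$. Take $x$ as in Proposition \ref{balancing}. Then $\|x_0^\circ\|_\infty\leqslant A/2$ and $x_n^\circ=0$. For $\theta\in[0,1]$, set
\[
v_i=\theta(x_i-x_{i-1})+(1-\theta)\beta_i\in\Pi(\lambda^i).
\]
Lemma \ref{rounding} gives vectors $t_i$. Applied in the reverse order, it gives vectors $t'_i$. Define
\[
y_i^\theta=(t_1+\dots+t_i)^\downarrow,\qquad x_i^\theta=(R-t'_{i+1}-\dots-t'_n)^\downarrow .
\]
Decreasing rearrangement does not increase distances in the supremum norm. Hence
\begin{equation}\label{close}
\|(y_i^\theta)^\circ-\theta x_i^\circ\|_\infty\leqslant\tfrac32A,\qquad
\|(x_i^\theta)^\circ-\theta x_i^\circ\|_\infty\leqslant A .
\end{equation}
For $\theta=0$ we use the path $y^0$ fixed above. For $\theta=1$ we take $x^1=x$ instead, which also satisfies \eqref{close}.

The mean entry of $x_i^{\theta'}-y_i^\theta$ is $\rho/k$. By \eqref{room} and \eqref{close}, all its entries are at least $L$ whenever
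\[
|\theta-\theta'|\cdot\max_i\|x_i^\circ\|_\infty\leqslant1 .
\]
Taking $\theta=\theta'$ shows that all these vectors are partitions contained in $R$. By Theorem \ref{LR}(ii), we may choose points making each $y^\theta$ a lower path and each $x^\theta$ an upper path.

Now take a sufficiently fine sequence $1=\theta_0>\dots>\theta_l=0$, and apply Proposition \ref{passing} to consecutive terms of
\[
x=x^{\theta_0},\ y^{\theta_0},\ x^{\theta_1},\ y^{\theta_1},\ \dots,\ x^{\theta_l},\ y^{\theta_l}=y^0 .
\]
It follows that $S(y^0)\subset\CK$. Thus $\CS'_b$ is connected.

The map $\varphi$ is smooth at $X^{(n)}$, so $\CS'\to\Mbar_{0,n+2}$ is smooth along $S(y^0)$. Its general fibre is irreducible by Lemma \ref{stein}. This fibre is birational to $\widetilde Y$, so $Y$ is irreducible.
\end{proof}

Combining this with Lemma \ref{ordering} and duality, we obtain:

\begin{corollary}\label{movingcusps}
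Consider a zero-dimensional intersection given by $\lambda^1,\dots,\lambda^n$ as in Theorem \ref{genuszero} at fixed general points, and by $g\geqslant N$ copies of $\gamma$ at points $q_1,\dots,q_g$. It is nonempty, and moving the $q_j$ permutes its points transitively. \qed
\end{corollary}

\section{Many cusps}\label{cusps}

We now want to keep the cusps fixed and move a single flex. To pass from an irreducible total space to an irreducible fibre, we show that the Stein factorization is unramified. An argument of this type is used for spaces of genus one maps in \cite[proof of Theorem 1.1]{FO26}. Here ramification is excluded by letting the flex and a cusp combine into a base point.

\begin{proof}[Proof of Theorem \ref{genuszero}(ii)]
We first reduce to $\rho=1$. Imposing $\square$ at $\rho-1$ general points cuts out the preimage under $\Wr$ of a line through a general point of $\BP^\rho$. Every component of $Y$ surjects onto $\BP^\rho$, and distinct components are disjoint over a general point. So $Y$ is irreducible if this curve is.

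Changing notation, let the conditions be $\lambda^i$ at $p_i$ and $\gamma$ at $q_1,\dots,q_g$, with $g\geqslant N$. Fix general $p_i$, and put $U=\BP^1\setminus\{p_1,\dots,p_n\}$. We work with the dual problem. For $u\in U$, let
\[
Y_u=\Omega_\gamma(u)\cap\bigcap_i\Omega_{(\lambda^i)^*}(p_i),
\]
taken in the degree $d^*$ for which $\dim Y_u=g$. The spaces $\widetilde Y_u$ form a finite flat cover
\[
\psi\colon\CT\to U\times(\BP^1)^g .
\]
By Theorem \ref{genuszero}(i) and Lemma \ref{ordering}, $\CT$ is nonempty and irreducible. By Section \ref{duality}, it suffices to prove that the general fibre of $\CT\to(\BP^1)^g$ is irreducible.

Let $\CT'$ be the normalization of $\CT$, and let $B$ be the normalization of $(\BP^1)^g$ in $\CT'$. We must show that $B=(\BP^1)^g$. Since $(\BP^1)^g$ is smooth and simply connected, it is enough, by purity of the branch locus, to exclude ramification over a prime divisor $\Delta$. Let $q\in\Delta$ be general, and let $\tilde q\in B$ lie over it. By Lemma \ref{stein}(i), we need a point of $\CT'$ over $\tilde q$ at whose image $\psi$ is \'etale.

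\smallskip
\noindent\textbf{Case (a).} Suppose that $\Delta$ is $\{q_i=q_j\}$ or $\{q_j=p_i\}$. The map $\CT'\to U\times B$ is finite and dominant, hence surjective. So there is a point over $(u,\tilde q)$ with $u$ general, and Lemma \ref{etale} applies to it.

\smallskip
\noindent\textbf{Case (b).} Suppose that $\Delta$ is any other divisor. Choose $j$ such that its equation involves $q_j$. Then the points $q_i$ with $i\neq j$ are general, and all the $q_i$ and $p_i$ are distinct.

Let $\mathcal A\subset\CT$ be the locus where $u=q_j$ and the series has a base point at $u$. Removing this base point identifies $\mathcal A$ with $U\times\widetilde Y^0$, where
\[
Y^0=\bigcap_i\Omega_{(\lambda^i)^*}(p_i)\subset G^r_{d^*-1}(\BP^1).
\]
The expected dimension of $Y^0$ is $g-1\geqslant N-1$, so it is nonempty by Theorem \ref{genuszero}(i). Hence $\mathcal A$ is finite and surjective over the open set $\{q_j\in U\}\subset(\BP^1)^g$. Since $B$ is irreducible, the preimage of $\mathcal A$ in $\CT'$ surjects onto the part of $B$ over this open set. It therefore contains a point over $\tilde q$.

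Let $V$ be the corresponding series. By \eqref{pieri}, the scheme-theoretic fibre of $\psi$ agrees near $V$ with
\[
\Omega_{(1^k)}(u)\cap\bigcap_i\Omega_{(\lambda^i)^*}(p_i)\cap\bigcap_{i\neq j}\Omega_\square(q_i).
\]
Removing the base point identifies this with a zero-dimensional intersection at general points in degree $d^*-1$. It is reduced by Theorem \ref{MTV}, so $\psi$ is \'etale there.
\end{proof}

\section{Higher genus}\label{highergenus}

After removing the assigned base points, we may assume that $\alpha^i_0=0$ for all $i$. By adding points without conditions, we may also assume $n\geqslant1$. Put $\lambda^i=(\alpha^i_r,\dots,\alpha^i_0)$. Then
\[
\rho=kD-g|\gamma|-\sum_i|\lambda^i| .
\]

\subsection{Cuspidal rational curves}
We use the degeneration of \cite{EH83}. For a family of pointed integral curves with planar singularities, let $\overline G$ parametrize pairs $(F,V)$, where $F$ is a torsion-free sheaf of rank one and degree $d$, and $V\subset H^0(F)$ is a $k$-dimensional subspace with the prescribed ramification. The marked points are assumed to be smooth. By \cite{AK80}, $\overline G$ is proper over the base. Where $F$ is invertible, the usual determinantal description shows that every component has dimension at least $\rho$ more than that of the base, which we take to be smooth and irreducible.

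Let $C_0$ be the rational curve with ordinary cusps at general points $q_1,\dots,q_g\in\BP^1$, marked at general points $p_i$. Set
\[
Y=\bigcap_i\Omega_{\lambda^i}(p_i)\cap\bigcap_j\Omega_\gamma(q_j).
\]

\begin{lemma}\label{cuspidal}
The fibre $\overline G_{C_0}$ contains an open subscheme $G^\circ$ isomorphic to a dense open subscheme of $Y$. Its complement has dimension less than $\rho$, and is empty if $\rho=0$. The family $\overline G$ is smooth over the base at the generic points of $G^\circ$.
\end{lemma}

\begin{proof}
Let $G^\circ$ be the locus where $F$ is invertible and is generated by $V$ at the cusps. A map to $\BP^r$ defined near $q_j$ descends to the cusp exactly when its derivative at $q_j$ vanishes. These equations also define $\Omega_\gamma(q_j)$ among series without a base point at $q_j$. This identifies $G^\circ$ with a dense open subscheme of $Y$.

In general, $F$ is the direct image of a line bundle $F'$ of degree $d-a$ on the partial normalization of $C_0$ at $a$ cusps. Suppose that $V$ has base points at $c$ of the remaining cusps. The pulled-back series on $\BP^1$ has type containing $(2^k)$ at these $c$ points, and type containing $\gamma$ at the other $g-a-c$. By Theorem \ref{EH}, such series move in dimension $\rho-a-c(k+1)$, and do not exist if this number is negative. The series determines $F'$ up to at most $c$ gluing parameters. This gives the bound on the complement.

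Finally, $Y$ is generically smooth of dimension $\rho$ by Lemma \ref{etale}. Together with the lower bound on the dimension of $\overline G$, this proves the last assertion.
\end{proof}

\subsection{Proof of Main Theorems}
The stack $\mathfrak M$ of pointed integral curves of arithmetic genus $g$ with planar singularities is smooth, and it contains $\mathcal M_{g,n}$ as a dense open substack.

\begin{proof}[Proof of Theorem \ref{main}]
The scheme $Y$ is nonempty and irreducible. This follows from Theorem \ref{genuszero}(i) if $\rho\geqslant N$, and from Theorem \ref{genuszero}(ii) if $g\geqslant N$.

Take an irreducible smooth chart $T$ of $\mathfrak M$ with a point $t_0$ representing $C_0$. Let $W$ be the normalization of the union of the components of $\overline G$ that dominate $T$. The general fibre of $W\to T$ has pure dimension $\rho$ by \cite{EH86}. So every component of $W_{t_0}$ has dimension at least $\rho$. By Lemma \ref{cuspidal}, each of them maps onto the closure of $G^\circ$.

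A general point of $G^\circ$ is a smooth point of $\overline G\to T$, and has a single preimage in $W$. Hence $W_{t_0}$ is connected and contains a smooth point of $W\to T$. By Lemma \ref{stein}, the general fibre $G^r_d(C,p,\alpha)$ of $\overline G$ is irreducible. It is generically smooth, and it is Cohen--Macaulay because it is a degeneracy locus of the expected dimension. Therefore it is reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monodromy}]
By Lemma \ref{cuspidal} and properness, $\overline G$ is finite and \'etale over an open substack $\mathfrak U\subset\mathfrak M$ containing the general cuspidal rational curves. Its fibre over $C_0$ is $Y$. By Corollary \ref{movingcusps}, this fibre is nonempty, and loops in $\mathfrak U$ obtained by moving the cusps permute it transitively. Thus the cover is connected. As $\mathfrak U$ is smooth, the cover remains connected over the dense open substack $\mathfrak U\cap\mathcal M_{g,n}$.
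\end{proof}

\begin{remark}\label{example}
The bounds on $g$ and $\rho$ in Theorem \ref{main} must both grow at least linearly with $w$; compare the disconnectedness phenomenon in \cite{Oss19}. Let $g\geqslant4$ be even and $w>g/2$. Take
\[
r=2,\qquad n=1,\qquad \alpha=(0,w,w),\qquad d=g/2+w+2,
\]
so that $\rho=w-g/2\geqslant1$. The sections vanishing to order at least $w+1$ at $p$ define a pencil of degree $g/2+1$. A general curve has finitely many such pencils, and at least two. For each of them, with line bundle $M$, we have $h^0(M((w+1)p))\geqslant w+3-g/2\geqslant4$, so the pencil does occur. Hence $G^2_d(C,p,\alpha)$ is disconnected. We may take either $g=2w-2$ or $\rho=w-2$.
\end{remark}

\end{document}
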